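\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Es}[1]{\mathbb{E}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Indec}{\mathrm{Indec}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{A converse to the Hopkins--Mahowald theorem}
\author{Claude}
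\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Hopkins--Mahowald theorem, $H\F_p$ is obtained from the sphere by attaching one $\Es{2}$-cell. We ask which ring spectra with finitely presented cohomology can be built from finitely many $\Es{n}$-cells, for some $1\le n\le\infty$. For commutative ring spectra, for Thom spectra of $n$-fold loop maps, and for ring spectra with cyclic cohomology, we prove that the only examples are products of finite fields with $n=2$. For $n=1$ there are no examples at all. As applications, we show that $ko$, $ku$, $tmf$, $j$ and $BP\langle h\rangle$ have no finite presentation, and that $S^3$ is $p$-adically the only finite complex for which Mahowald's construction gives a spectrum of this kind.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A ring spectrum can be small in two ways. It may have few cells, in which case maps out of it are easy to describe. The versal $\Es{n}$-algebras of a given characteristic, studied by Antol\'{\i}n-Camarena and Barthel~\cite{AB}, have one cell. Or its cohomology may be finitely presented over the Steenrod algebra, in which case its homotopy groups tend to be computable. These are the \emph{fp spectra} of Mahowald and Rezk~\cite{MR}. They include $H\Z$, $ko$, $tmf$, $BP\langle h\rangle$ and the connective image of $J$ spectrum $j$.

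The Hopkins--Mahowald theorem (\cite{Mah}, \cite[Theorem 5.1]{AB}, \cite{MNN}) says that $H\F_p$ is small in both ways: it is the versal $\Es{2}$-algebra of characteristic $p$. It is natural to look for further theorems of this type, in other characteristics, at other heights, or for other values of $n$.

Most earlier work concerns the related question of which spectra are Thom spectra. Mahowald and Rudyak showed that $ko$ and $ku$ are not; see~\cite{Rud, AHL}. Devalapurkar~\cite{Dev} proposed analogues of the Hopkins--Mahowald theorem over larger base rings. For a particular ring, a finite presentation can be excluded by computing higher topological Hochschild homology. Such computations exist for rings of integers~\cite{DLR} and for $\Z/p^m$~\cite{BHL, Bar}. Our aim is a classification that requires no such computation.

\subsection{Outline and main results}

Fix a prime $p$. Our main result is Theorem~\ref{main}.

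\begin{thm*}
Let $1\le n\le\infty$, and let $A$ be a nonzero connective $p$-complete $\Es{n}$-ring which is an fp spectrum. If $n\geq 2$, assume that
\begin{enumerate}[(a)]
\item $A$ underlies an $\Es{\infty}$-ring, or
\item $A$ is the Thom spectrum of an $n$-fold loop map on a connected space, or
\item $H^*A$ is a cyclic module over the Steenrod algebra.
\end{enumerate}
If $A$ is finitely presented as an $\Es{n}$-ring, then $n=2$ and $A$ is a finite product of Eilenberg--Mac Lane spectra of finite fields.
\end{thm*}

There is no restriction on the number of cells, on their dimensions, or on the chromatic height. We expect the hypotheses (a)--(c) to be unnecessary, but we have removed them only for $n=1$; see Remark~\ref{open}. Case (b) gives a converse to Mahowald's theorem in its original form, Corollary~\ref{thomcor}.

\begin{thm*}
Let $n\geq 1$, let $Y$ be an $n$-connected finite complex, and let $f\colon\Omega^nY\to BGL_1S^0_p$ be an $n$-fold loop map. If $Mf$ is a nonzero fp spectrum, then $n=2$, $Y$ is $p$-adically equivalent to $S^3$, and $Mf\simeq H\F_p$.
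\end{thm*}

The cells of an $\Es{n}$-ring are counted by an $n$-fold bar construction. In Section~\ref{sec:cells} we observe that if this is finite, then the Hopf algebra given by the $(n-1)$-fold bar construction cannot be locally finite unless it is trivial. This is the depth argument of F\'elix, Halperin, Lemaire and Thomas~\cite{FHLT}, transposed to ring spectra.

Section~\ref{sec:fp} shows that the homology of an fp ring is a finite module over a central copy of most of the dual Steenrod algebra. This settles the case $n=1$. It also produces a power of the B\"okstedt class in the first bar construction, and a criterion for recognizing finite fields.

The heart of the paper is Section~\ref{sec:nil}. There we show that the B\"okstedt class is essentially the only source of periodicity: from the second bar construction on, the Hopf algebras are locally finite. The proof compares $p$-adic digit sums of degrees. We deduce the main theorem and its consequences in Section~\ref{sec:app}.

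\subsection*{Conventions}
Spectra are implicitly $p$-complete, homology has coefficients in $\F_p$, and a field is identified with its Eilenberg--Mac Lane spectrum. Elements of graded objects are homogeneous, and commutativity is meant in the graded sense. A graded vector space, or a module spectrum over a field, is \emph{finite} if its total dimension is finite. Hopf algebras are connected and of finite type, and we use their basic theory~\cite{MM} freely. We write $\Prim$ for primitives and $\Indec$ for indecomposables.

\section{Cells and bar constructions}\label{sec:cells}

\subsection{Finite presentations}

We use a weak notion of finite presentation, which makes our results stronger.

\begin{defn}
An $\Es{n}$-ring $A$ is \emph{finitely presented} if $\F_p\otimes A$ is a compact $\Es{n}$ $\F_p$-algebra.
\end{defn}

This holds for any retract of a ring built from the sphere by attaching finitely many $\Es{n}$-cells.

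Let $k$ be a finite field of characteristic $p$. An augmented $\Es{n}$ $k$-algebra $R$ is \emph{local} if it is connective, each $\pi_iR$ is finite dimensional, and the kernel of $\pi_0R\to k$ is nilpotent. The bar construction $\B R=k\otimes_Rk$ is then a local $\Es{n-1}$-algebra. We recall the following facts from \cite[Section 5.2]{HA} and \cite[Section 2]{Fra}.

\begin{itemize}
\item The functor $\B$ is symmetric monoidal and preserves geometric realizations. It takes the free $\Es{n}$-algebra on $V$ to the free $\Es{n-1}$-algebra on $\Sigma V$.
\item For $1\le i\le n-1$, $\pi_*\B^iR$ is a Hopf algebra. It is commutative if $i\le n-2$ and cocommutative if $i\ge2$.
\item For $n<\infty$ there is an equivalence $\B^nR\simeq k\oplus\Sigma^nL_R$, where $L_R$ is the $\Es{n}$-cotangent space at the augmentation.
\end{itemize}

The right adjoint of $R\mapsto L_R$ is the trivial square-zero extension functor, which preserves filtered colimits. Hence $L_R$ is finite for every compact augmented algebra $R$, local or not.

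\begin{lemma}\label{depth}
Let $R$ be a local $\Es{1}$ $k$-algebra such that $\B R$ is finite. Then
\begin{enumerate}
\item $\Ext_{\pi_*R}(k,\pi_*R)\neq0$;
\item if $\B R\simeq k$, or if $R$ is finite, then $R\simeq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nakayama's lemma the $R$-module $k$ has a minimal cell structure, whose cells correspond to a basis of $\pi_*\B R$. So $k$ is perfect, and its dual is nonzero. The conditionally convergent universal coefficient spectral sequence for this dual must then have a nonzero $E_2$-term. This proves (1).

If $\B R\simeq k$, there is only one cell and $R\simeq k$. Suppose that $R$ is finite, and let $t$ and $d$ be the top degrees of $R$ and $\B R$. A socle element of $\pi_tR$ gives a map of right modules $\Sigma^tk\to R$. Its cofiber is a finite extension of modules $\Sigma^ik$ with $i\le t$. Applying $-\otimes_Rk$, we find that $\pi_d\B R$ injects into $\pi_{t+d}k$. Thus $d=0$, and $\B R\simeq k$.
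\end{proof}

\subsection{Locally finite Hopf algebras}

A Hopf algebra is \emph{locally finite} if it is a union of finite sub-Hopf algebras. For example, a commutative Hopf algebra is locally finite if all its elements of positive degree are nilpotent. The first part of the next lemma is classical; compare \cite[Chapter 13]{Mar}.

\begin{lemma}\label{locfin}
\leavevmode
\begin{enumerate}
\item If $H$ is locally finite but not finite, then $\Ext_H(k,M)=0$ for every bounded below free $H$-module $M$.
\item Let $R$ be a local $\Es{1}$-algebra such that $\pi_*R$ underlies a locally finite Hopf algebra. If $\B R$ is finite, then $R\simeq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H$ as an increasing union of finite sub-Hopf algebras $H_j$, with top classes $\omega_j$. The module $M$ is free, hence injective, over the Frobenius algebra $H_j$. Since $k=\operatorname{colim}_j H\otimes_{H_j}k$, we have
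\[
\RHom_H(k,M)\simeq\operatorname{Rlim}_j\RHom_{H_j}(k,M)\simeq\operatorname{Rlim}_j\,\omega_jM.
\]
The degrees of the $\omega_j$ tend to infinity, so this tower is eventually zero in each degree. This proves (1), and (2) follows from (1) and Lemma~\ref{depth}.
\end{proof}

For cocommutative Hopf algebras, local finiteness can be tested on primitives.

\begin{lemma}\label{primitives}
Let $H$ be a cocommutative Hopf algebra over $\F_p$. Suppose that every primitive is nilpotent and that $\dim\Prim(H)_{\le D}=o(D)$ as $D\to\infty$. Then $H$ is locally finite.
\end{lemma}

\begin{proof}
We first show that finitely many primitives, of degree at most $a$, generate a finite subalgebra. A nonzero iterated commutator of length $\ell$ in these elements yields $\ell$ nonzero primitives of distinct degrees at most $a\ell$. By the growth condition, $\ell$ is bounded. So they generate a finite Lie algebra. The subalgebra they generate is spanned by ordered monomials in a basis of this Lie algebra, and the basis elements are nilpotent. Hence it is finite.

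We now show by induction on $D$ that every sub-Hopf algebra $G\subseteq H$ generated in degrees at most $D$ is finite. Let $V\colon G\to G$ be the Verschiebung, the dual of the $p$th power map of $G^\vee$. Its image is a sub-Hopf algebra generated in degrees at most $D/p$, so it is finite by induction. Its Hopf kernel $G_1$ is primitively generated, because $p$th powers vanish in the augmentation ideal of $G_1^\vee$ \cite[Section 4]{MM}. Now $G$ is free over $G_1$, and $G\otimes_{G_1}\F_p\cong V(G)$ is finite. Therefore
\[
\Indec(G_1)=\Tor_1^{G_1}(\F_p,\F_p)\cong\Tor_1^G(\F_p,G\otimes_{G_1}\F_p)
\]
is finite. Thus $G_1$ is generated by finitely many primitives. It is finite by the first paragraph, and so is $G$.
\end{proof}

\section{The homology of fp ring spectra}\label{sec:fp}

From now on $A$ is a nonzero connective $p$-complete $\Es{n}$-ring such that $H^*A$ is finitely presented over the Steenrod algebra $\cA$. In particular, each $\pi_iA$ is a finitely generated $\Z_p$-module.

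We write $\xi_j$ and $\tau_j$ for the conjugates of Milnor's generators of $\cA_*$. At $p=2$ we put $\tau_j=\xi_{j+1}$, so that $|\tau_j|=2p^j-1$ at every prime. Let $P_h\subseteq\cA_*$ be the dual of $\cA\otimes_{\cA(h)}\F_p$, where $\cA(h)$ is the usual finite sub-Hopf algebra. The algebra $P_h$ is freely generated by all but finitely many of the $\xi_j$ and $\tau_j$, together with powers of the remaining $\xi_j$.

\subsection{A central subalgebra}

\begin{lemma}\label{free}
Let $S\subseteq\cA_*$ be a left subcomodule algebra and let $S\to M$ be a map of nonnegatively graded comodule algebras. Then $M$ is a free $S$-module.
\end{lemma}

\begin{proof}
This is the argument of Milnor and Moore. A linear section of $M\to\overline M=M/S^+M$ gives a surjection $S\otimes\overline M\to M$. For $a\in S$, the coaction of $a$ is congruent to $a\otimes 1$ modulo $\cA_*\otimes S^+$. So the composite
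\[
S\otimes\overline M\to M\to\cA_*\otimes M\to\cA_*\otimes\overline M
\]
sends $a\otimes m$ to $a\otimes m$ plus terms of lower degree in $\overline M$. It is therefore injective.
\end{proof}

\begin{prop}\label{central}
For $h$ large there is a map of comodule algebras $P_h\to H_*A$ with central image. It makes $H_*A$ a free $P_h$-module of finite rank.
\end{prop}

\begin{proof}
Put $N=H^*A$ and $C_h=\cA\otimes_{\cA(h)}\F_p$, so that $\operatorname{colim}_hC_h=\F_p$. Since $N$ is finitely presented, $\mathrm{Hom}_\cA(N,-)$ preserves filtered colimits. Hence the counit $N\to\F_p$ lifts to a map $u\colon N\to C_h$ for some $h$. Consider the two pairs of $\cA$-linear maps
\[
\Delta u,\ (u\otimes u)\Delta\colon N\to C_h\otimes C_h,\qquad
(u\otimes1)\Delta,\ (u\otimes1)\Delta^{\mathrm{op}}\colon N\to C_h\otimes N.
\]
The maps in each pair agree in the colimit, so they agree after increasing $h$. Then the dual of $u$ is multiplicative and has central image. Freeness follows from Lemma~\ref{free}. For $h$ large we also have $N\cong\cA\otimes_{\cA(h)}N_0$ with $N_0$ finite. Comparing Poincar\'e series shows that the rank is $\dim N_0$.
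\end{proof}

\begin{thm}\label{associative}
The ring $A$ is not finitely presented as an $\Es{1}$-ring.
\end{thm}

\begin{proof}
Suppose that $R=\F_p\otimes A$ is a compact $\Es{1}$-algebra. Its cotangent complex, the fiber of $R\otimes_{\F_p}R\to R$, is then a perfect bimodule, and hence so is $R$. It follows that every finite $R$-module $V\simeq R\otimes_RV$ is perfect. Taking $V=\pi_0R$, we get $\Ext_{H_*A}(V,H_*A)\ne0$ as in Lemma~\ref{depth}.

On the other hand, the polynomial generators of $P_h$ form an infinite central regular sequence in $H_*A$, and they annihilate $V$. A sequence of this kind of length $\ell$ forces $\Ext^i_{H_*A}(V,H_*A)=0$ for $i<\ell$. This is a contradiction.
\end{proof}

\subsection{The B\"okstedt class}

For the rest of this section and throughout Section~\ref{sec:nil}, we assume $n\ge2$.

\begin{notn}\label{setup}
Choose a maximal ideal of $\pi_0A$, with finite residue field $k$. There are maps of $\Es{n}$ $k$-algebras $k\otimes A\to k\otimes k\to k$. The first two algebras have Artinian $\pi_0$. Passing to their local factors at the augmentation gives a map
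\[
\rho\colon R\to K
\]
of local algebras. The other factors do not affect the bar construction, so $\B R\simeq\B(k\otimes A)$. We write $H=\pi_*\B R$.
\end{notn}

Since $k$ is \'etale over $\F_p$, we have $K\simeq k\otimes\F_p$ and $\pi_*K=k\otimes\cA_*$. Fix $h$ as in Proposition~\ref{central} and put $P=k\otimes P_h$. Then $\pi_*R$ is a summand of a free $P$-module of finite rank, so it is itself free of finite rank. The composite $P\to\pi_*R\to\pi_*K$ is the inclusion, since a comodule map from $P_h$ to the cofree comodule $H_*k$ is determined by its effect in degree zero. In particular $R$ is not finite. By Lemma~\ref{depth},
\begin{equation}\label{nontrivial}
\B^iR\not\simeq k\quad\text{for every integer } 0\le i\le n.
\end{equation}

Let $T_g$ be the free $\Es{2}$ $k$-algebra on a class $x_g$ of degree $2p^g-1$. By Cohen's computation \cite[III]{CLM}, $\pi_*T_g$ is freely generated by classes $x_j$ of degree $2p^j-1$ for $j\ge g$, together with classes $b_j$ of degree $2p^j-2$ for $j>g$ when $p$ is odd. Steinberger's formulas \cite[III.2]{BMMS} show that the map $T_g\to K$ with $x_g\mapsto\tau_g$ sends $x_j$ and $b_j$ to unit multiples of $\tau_j$ and $\xi_j$. We rescale the generators so that these units are $1$.

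For $g=0$ this map is an equivalence. Thus $\pi_*\B K=k[\mu]$ with $|\mu|=2$, and the homology suspension $\sigma\tau_j$ is a unit multiple of $\mu^{p^j}$. This is B\"okstedt's theorem.

\begin{lemma}\label{tower}
For $g$ large, the map $T_g\to R$ sending $x_g$ to $\tau_g\in P$ has the following properties.
\begin{enumerate}
\item It induces an isomorphism on indecomposables in degrees at least $2p^g-1$, and so does $\rho$.
\item It makes $\pi_*R$ a free $\pi_*T_g$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of $\pi_*R$, let $I=P^+\pi_*R$, and let $t$ be the top degree of $\pi_*R/I$. In degrees greater than $t$, the map $\Indec(P)\to\Indec(\pi_*R)$ is surjective. Its composite with $\rho$ is bijective in large degrees. Together with Steinberger's formulas, this gives (1).

Take $g$ so large that $2p^g-1>2t$. The differences $x_j-\tau_j$ and $b_j-\xi_j$ in $\pi_*R$ are decomposable by (1). As their degrees exceed $2t$, they lie in $\mathfrak mI$. Define a new algebra map $P\to\pi_*R$ by using $x_j$ and $b_j$ in place of these $\tau_j$ and $\xi_j$. By Nakayama's lemma, the image of $P^+$ still generates $I$. So a basis of $\pi_*R/I$ still lifts to a set of module generators, and these are free generators by comparison of Poincar\'e series. This proves (2).
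\end{proof}

We fix such a $g$ and write
\[
T=T_g,\qquad R'=R\otimes_Tk,\qquad y=\sigma\tau_g\in H.
\]
Here $R'$ is an $\Es{1}$-algebra under $R$. By Lemma~\ref{tower}, $\pi_*R'$ is a finitely generated quotient algebra of $\pi_*R$. The class $y$ is primitive and maps to a unit multiple of $\mu^{p^g}$. So it generates a polynomial sub-Hopf algebra $k[y]=\pi_*\B T$, over which $H$ is free. Since $\B R'\simeq\B R\otimes_{\B T}k$, we obtain
\begin{equation}\label{mody}
\pi_*\B R'\cong H/Hy.
\end{equation}

\subsection{Recognizing finite fields}

The image of $H\to k[\mu]$ is a nontrivial sub-Hopf algebra, so it is $k[\nu]$ for some $\nu=\mu^{p^a}$. Let $\psi\colon H\to H\otimes k[\nu]$ be the resulting coaction, which is an algebra map. Put
\[
C=\{c\in H:\psi(c)=c\otimes1\}.
\]
Choose a lift $w\in H$ of $\nu$. For degree reasons, $\psi(w)=w\otimes1+1\otimes\nu$. By coassociativity, the leading coefficient of $\psi(x)$, as a polynomial in $\nu$, lies in $C$ for every $x\in H$. Induction on the degree of this polynomial shows that
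\begin{equation}\label{basis}
H=\bigoplus_{i\geq 0}Cw^i .
\end{equation}
In particular, $C$ is finite if and only if $H$ has \emph{bounded Betti numbers}, meaning that $\sup_d\dim H_d<\infty$.

\begin{prop}\label{recognition}
If $\B^2R$ is finite and $H$ has bounded Betti numbers, then $\rho\colon R\to K$ is an equivalence.
\end{prop}

\begin{proof}
Consider the local $\Es{1}$-algebra $E=K\otimes_Rk$. We will show that both $\B E$ and $E$ are finite.

\emph{A power of $y$ is central.} Since $y$ is primitive and $k[\nu]$ is commutative, we have $\psi([y,x])=[y\otimes1,\psi(x)]$. Hence $\ad(y)$ maps both $C$ and $w$ into $C$. It raises degrees and $C$ is finite, so $\ad(y^{p^e})=\ad(y)^{p^e}$ kills $C$ and $w$ for $e$ large. By \eqref{basis}, $y^{p^e}$ is central.

\emph{$\B E$ is finite.} We have $\B E\simeq\B K\otimes_{\B R}k$, so $k\otimes_{\B K}\B E\simeq\B^2R$ is finite. Thus $\pi_*\B E$ is a finitely generated $k[\mu]$-module. The central element $y^{p^e}$ acts invertibly on $k[\mu^{\pm1}]$ and by zero on $k$. Therefore $\Tor^H(k[\mu^{\pm1}],k)=0$, and so $(\B E)[\mu^{-1}]=0$. It follows that $\B E$ is finite.

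\emph{$E$ is finite.} Let $z_1,\dots,z_m$ be the polynomial generators of $P$ which are not among the $\tau_j$ with $j\ge g$ and the $\xi_j$ with $j>g$. They form a regular sequence in $\pi_*K$, and the quotient is free of finite rank over $\pi_*T$. In the monoidal category of $R$-modules, form
\[
M=K\otimes_RR/z_1\otimes_R\cdots\otimes_RR/z_m\otimes_RR'.
\]
Its underlying $k$-module is $K/(z_1,\dots,z_m)\otimes_Tk$, which is finite. So $M$ is a finite extension of shifts of $k$. Then $k\otimes_RM$ is a finite extension of shifts of $\B R$, and it has bounded Betti numbers. The functor $k\otimes_R-$ is monoidal and sends $R/z_i$ to $k\oplus\Sigma^{|z_i|+1}k$. Hence $k\otimes_RM$ has a summand with homotopy $\pi_*E\otimes k[y]$. This has bounded Betti numbers only if $E$ is finite.

Lemma~\ref{depth} now gives $E\simeq k$. So the cofiber of $\rho$ is a connective $R$-module killed by $-\otimes_Rk$. It vanishes by Nakayama's lemma.
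\end{proof}

\section{Nilpotence in iterated bar constructions}\label{sec:nil}

Let $s(d)$ be the sum of the digits of $d$ in base $p$. It satisfies $s(pd)=s(d)$ and $s(d+d')\le s(d)+s(d')$. For integers $m,r\ge1$ and $p^j>r$, we have $s(p^jm-r)\ge j(p-1)-s(r-1)$. Hence
\begin{equation}\label{digits}
s(p^jm-r)\to\infty\quad\text{as }j\to\infty.
\end{equation}
We say that a graded vector space has \emph{bounded digit sums} if $s$ is bounded on the set of degrees in which it is nonzero.

\subsection{Commutative rings}

In this subsection $A$ is an $\Es{\infty}$-ring, so that $R$ and all the $\B^iR$ are $\Es{\infty}$-algebras.

We use a theorem of Glasman and Lawson \cite[Theorems 1.1 and 1.2]{GL}, based on a construction outlined by Lurie. There is a ring spectrum $\mathrm{Pow}(\F_p)$ which acts naturally on the underlying spectra of $\Es{\infty}$ $\F_p$-algebras, and whose homotopy contains the Dyer--Lashof operations $Q^j$. Consequently, the skeletal filtration on the realization of a simplicial $\Es{\infty}$-algebra is a filtration by $\mathrm{Pow}(\F_p)$-modules. So the $Q^j$ preserve the induced filtration on homotopy, and they act compatibly on its spectral sequence. The $p$th power of a class $x$ is either zero or of the form $Q^jx$. Thus \emph{taking $p$th powers does not increase the filtration}.

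Let $F_qH$ be the skeletal filtration on $H=\pi_*\B R$. It is compatible with the coproduct, and $F_0H=k$.

\begin{prop}\label{firstbar}
Every element of positive degree in $H/(y)$ is nilpotent, and each $F_qH$ has bounded digit sums.
\end{prop}

\begin{proof}
By \eqref{mody}, the projection $H\to H/(y)$ is induced by $\B R\to\B R'$, which preserves skeletal filtrations. Since $\pi_*R'$ is Noetherian, $\Tor_i^{\pi_*R'}(k,k)$ is finite for each $i$. So the image of $F_qH$ in $H/(y)$ is finite. If $x\in F_qH$ has positive degree, then all the powers $x^{p^j}$ lie in $F_qH$. Their degrees tend to infinity, so $x$ is nilpotent modulo $y$.

For $q\ge1$, let $G\subseteq H$ be the subalgebra generated by $F_qH$. It is a sub-Hopf algebra containing $y$. As $H$ is free over $G$, the algebra $G/(y)$ embeds in $H/(y)$. It is generated by finitely many nilpotent elements, so it is finite. Consider the exact sequence
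\[
0\to\Prim(k[y])\to\Prim(G)\to\Prim(G/(y)).
\]
It shows that in large degrees $\Prim(G)$ is spanned by the $y^{p^j}$. So $\Prim(G)$ has bounded digit sums.

Let $x\in F_qH$ be nonzero of positive degree. Its iterated reduced coproduct with more than $q$ factors vanishes. The last nonzero one lies in $\Prim(G)^{\otimes r}$ for some $r\le q$. Hence $|x|$ is a sum of at most $q$ degrees of primitives of $G$.
\end{proof}

\begin{thm}\label{commnil}
For $i\ge2$, every element of positive degree in $\pi_*\B^iR$ is nilpotent.
\end{thm}

\begin{proof}
The bar construction is the suspension of augmented $\Es{\infty}$-algebras. So $\B^iR$ is the realization of the simplicial algebra $X_\bullet$ obtained by tensoring $\B R$ with the pointed simplicial set $\Delta^{i-1}/\partial\Delta^{i-1}$. Each $\pi_*X_r$ is a finite tensor power of $H$, and $X_0=k$ because $i\ge2$.

Suppose that $x\in\pi_m\B^iR$, with $m>0$, is not nilpotent. The skeletal filtration of $x^{p^j}$ is a nonincreasing function of $j$. After replacing $x$ by a power, we may assume that it has a constant value $r$. Since $X_0=k$, we have $r\ge1$.

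Choose a class $z\in\pi_{m-r}X_r\subseteq H^{\otimes N}$ representing $x$ in the spectral sequence, and choose $q$ such that $z\in(F_qH)^{\otimes N}$. We can write $x^{p^j}=Q^Ix$ for a composite $Q^I$ of Dyer--Lashof operations. This class has filtration exactly $r$ and is represented by $\pm Q^Iz$, so $Q^Iz\ne0$. By the Cartan formula, $Q^Iz$ lies in $(F_qH)^{\otimes N}$. This space has bounded digit sums by Proposition~\ref{firstbar}. But $Q^Iz$ has degree $p^jm-r$, which contradicts \eqref{digits}.
\end{proof}

\subsection{Algebras of Borel type}

Stable power operations are not available for $\Es{n}$-rings. We replace them by an analysis of the bar spectral sequence. In this subsection $k=\F_p$.

\begin{defn}
A connected graded algebra of finite type is of \emph{Borel type} if it is a tensor product of algebras on one generator, each of which is exterior, polynomial, or truncated polynomial of height a power of $p$.
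\end{defn}

By Borel's theorem, every commutative Hopf algebra over $\F_p$ is of Borel type. The next lemma is a form of the classical analysis of differential Hopf algebras; compare Clark~\cite{Cla}. We prove the version we need.

\begin{lemma}\label{barss}
Let $U$ be a local $\Es{2}$ $\F_p$-algebra such that $\pi_*U$ is of Borel type, and let $G=\pi_*\B U$. There is a graded vector space $W$ with the following properties.
\begin{enumerate}
\item Each generator $x$ of $\pi_*U$ contributes at most one basis element of degree $|x|+1$ to $W$. If $x$ is truncated at height $p^e$, it also contributes at most one of degree $p^e|x|+2$. There are no other basis elements.
\item In odd degrees, $W$ is isomorphic to the image of $\sigma\colon\Indec(\pi_*U)\to G$.
\item $\dim\Prim(G)_d\le\dim W_d$ and $\dim\Indec(G)_d\le\sum_{a\ge0}\dim W_{d/p^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of the bar spectral sequence is a spectral sequence of Hopf algebras
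\[
E_2=\Ext_{\pi_*U}(\F_p,\F_p)\Longrightarrow G^\vee,
\]
in which $d_r$ raises filtration by $r$ and total degree by $1$. The $E_2$-term is a tensor product of polynomial and exterior algebras on primitive generators. For each $x$ there is one generator in filtration $1$, of total degree $|x|+1$. If $x$ is truncated at height $p^e>2$, there is also a polynomial generator in filtration $2$, of total degree $p^e|x|+2$.

We claim that each $E_r$ is the restricted enveloping algebra of its primitives $M_r=M_r^{\od}\oplus M_r^{\ev}$, split by the parity of the total degree, and that:
\begin{itemize}
\item $M_r^{\od}$ is concentrated in filtration $1$;
\item $M_r^{\ev}$ is a quotient of $M_2^{\ev}$. As a module over $\F_p[F]$, with $F$ acting by $p$th powers, it has generators in filtration at most $2$ and relations in filtration at most $r$.
\end{itemize}
This holds for $r=2$. At $p=2$, the generators of $M_2^{\ev}$ include the squares of the polynomial generators of odd degree. These have degree $2|x|+2$, where $x$ has height $2$.

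Assume the claim for $r$. Then $F$ is injective on $M_r^{\ev}$ in filtrations greater than $r$. Indeed, in the free module on the generators, any relation of filtration greater than $r$ is $F$ applied to a relation, and $F$ is injective on that free module.

The differential $d_r$ preserves primitives. It vanishes on $M_r^{\ev}$ for lack of targets, and it maps $M_r^{\od}$ into the part of $M_r^{\ev}$ of filtration $r+1$. A basis of the image therefore generates a free $\F_p[F]$-submodule. So it generates a polynomial sub-Hopf algebra of the enveloping algebra $S$ of $M_r^{\ev}$, and $S$ is free over this subalgebra. As a complex of $S$-modules, $E_r$ is the Koszul complex $S\otimes\Lambda(M_r^{\od})$. Its homology is thus the enveloping algebra of
\[
\ker(d_r|M_r^{\od})\ \oplus\ M_r^{\ev}/\F_p[F]\,d_r(M_r^{\od}).
\]
This proves the claim for $r+1$.

Put $W=M_\infty^{\od}\oplus M_\infty^{\ev}/FM_\infty^{\ev}$. Then (1) is clear. Part (2) holds because filtration $1$ of $E_\infty$ is dual to the image of $\sigma$. The algebra $E_\infty$, and hence $G^\vee$, is generated by lifts of $W$. The leading term of a primitive of $G^\vee$ lies in $M_\infty$. Dualizing these two statements gives (3).
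\end{proof}

\begin{thm}\label{borelnil}
Suppose that $\pi_*R$ is of Borel type.
\begin{enumerate}
\item In large degrees, $\Prim(H)$ is spanned by the classes $y^{p^j}$.
\item For $2\le i\le n-1$, the Hopf algebra $\pi_*\B^iR$ is locally finite.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{barss} to $U=R$. By Lemma~\ref{tower}, the generators of $\pi_*R$ of large degree map to indecomposables of $\cA_*$. At $p=2$ they are therefore polynomial, of degrees $2p^j-1$. At odd $p$ they are exterior of degrees $2p^j-1$ and polynomial of degrees $2p^j-2$. Modulo decomposables, the latter come from $T$. Their suspensions vanish, since $\pi_*\B T=k[y]$ is concentrated in even degrees. So in large degrees, $W$ is at most one dimensional in the degrees $2p^j$ and is zero otherwise. This proves (1).

Call a graded vector space $V$ \emph{thin} if it has bounded digit sums and $\dim V_{\le D}=O((\log D)^c)$ for some $c$. We have just seen that $W$ is thin for $U=R$, so $\Indec(H)$ is thin. In general, Lemma~\ref{barss} shows that if $\Indec(\pi_*U)$ is thin, then so are $W$, $\Prim(\pi_*\B U)$ and $\Indec(\pi_*\B U)$.

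For $2\le i\le n-1$, the algebra $U=\B^{i-1}R$ is $\Es{2}$ and its homotopy is a commutative Hopf algebra, so the lemma applies to it. By induction, $\Indec(\pi_*\B^{i-1}R)$ and $\Prim(\pi_*\B^iR)$ are thin. Moreover, every primitive of $\pi_*\B^iR$ has degree $p^ed+\varepsilon$, where $e\geq 0$, $\varepsilon\in\{1,2\}$, and $s(d)$ is bounded.

If a primitive of degree $m$ were not nilpotent, there would be nonzero primitives in degree $p^jm$ for all $j$. (For $p$ and $m$ odd, first replace the primitive by its square.) Then for every $j$, one of $s(p^jm-1)$ and $s(p^jm-2)$ would lie below a fixed bound. This contradicts \eqref{digits}. So every primitive is nilpotent. Since $\pi_*\B^iR$ is cocommutative, Lemma~\ref{primitives} gives (2).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The converse of the Hopkins--Mahowald theorem}

We first check that Thom spectra and rings with cyclic cohomology fall under the results above. We keep Notation~\ref{setup}. In both cases $H_0A=\F_p$, so that $k=\F_p$ and $R=\F_p\otimes A$.

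\begin{lemma}\label{thomcase}
Let $n\ge2$ and let $A$ be the Thom spectrum of an $n$-fold loop map $X\to BGL_1S^0_p$, with $X$ connected. Then $\pi_*R$ is of Borel type and $H$ is cocommutative.
\end{lemma}

\begin{proof}
The ring $\pi_0A$ is a nonzero quotient of $\Z_p$, so there is an $\Es{n}$-map $A\to\F_p$. By \cite[Lemma 3.15 and Proposition 3.16]{AB}, it gives an equivalence of $\Es{n}$-algebras $R\simeq\F_p\otimes\Sigma^\infty_+X$. So $\pi_*R=H_*X$ is a commutative Hopf algebra, and $H$ is the homology of the classifying space of $X$.
\end{proof}

\begin{lemma}\label{cycliccase}
Let $n\ge2$ and let $H^*A$ be cyclic. Then $\pi_*R$ is of Borel type and $H$ has bounded Betti numbers.
\end{lemma}

\begin{proof}
The map $\rho$ identifies $S=H_*A$ with a subcomodule algebra of $\cA_*$ containing $P_h$. By Lemma~\ref{free}, $\cA_*$ is free over $S$, and its rank is finite. So $K\otimes_Rk$ is a finite $K$-module. Then $\B R\simeq k\otimes_K(K\otimes_Rk)$ is a finite extension of shifts of $\B K$, and it has bounded Betti numbers.

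The ideal $J=S^+\cA_*$ is a Hopf ideal. By Adams and Margolis~\cite{AM}, it is generated by powers of Milnor's polynomial generators, together with some of the exterior generators if $p$ is odd. Freeness gives $\Indec(S)\cong J\otimes_{\cA_*}\F_p$. So $S$ is a quotient of the free commutative algebra (polynomial if $p=2$) on classes in the degrees of these generators of $J$. The two algebras have the same Poincar\'e series, namely that of $\cA_*$ divided by that of $\cA_*/J$. Hence they are isomorphic.
\end{proof}

\begin{thm}\label{main}
Let $1\le n\le\infty$, and let $A$ be a nonzero connective $p$-complete $\Es{n}$-ring which is an fp spectrum. If $n\ge2$, assume that
\begin{enumerate}[(a)]
\item $A$ underlies an $\Es{\infty}$-ring, or
\item $A$ is the Thom spectrum of an $n$-fold loop map on a connected space, or
\item $H^*A$ is a cyclic $\cA$-module.
\end{enumerate}
If $A$ is finitely presented as an $\Es{n}$-ring, then $n=2$ and $A$ is a finite product of finite fields.
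\end{thm}

\begin{proof}
Theorem~\ref{associative} excludes $n=1$. Choose a residue field $k$ and form $R$ as in Notation~\ref{setup}. If $n<\infty$, finite presentation implies that $\B^nR$ is finite.

\emph{The case $3\le n<\infty$.} The Hopf algebra $\pi_*\B^{n-1}R$ is locally finite. In case (a) this follows from Theorem~\ref{commnil}. In cases (b) and (c) it follows from Theorem~\ref{borelnil} and the two lemmas above. Lemma~\ref{locfin} gives $\B^{n-1}R\simeq k$, which contradicts \eqref{nontrivial}.

\emph{The case $n=\infty$.} The cotangent space $L$ of $R$ is finite and connective. Let $i\ge2$ exceed its top degree. The algebra $\B^iR$ has cotangent space $\Sigma^iL$, and its augmentation ideal $I$ is $i$-connective. The map $I\to\Sigma^iL$ has $2i$-connective fiber \cite[Section 7.4.3]{HA}, so it is surjective on homotopy and has a section. This section defines a map from the free $\Es{\infty}$-algebra on $\Sigma^iL$ to $\B^iR$. It is a map of connected algebras inducing an equivalence on cotangent spaces, so it is an equivalence. By \eqref{nontrivial}, $L\ne0$. The homotopy of the free algebra then contains polynomial generators \cite[I]{CLM}, which contradicts Theorem~\ref{commnil}.

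\emph{The case $n=2$.} We first show that $H$ has bounded Betti numbers. In case (c) this is Lemma~\ref{cycliccase}. In the other cases we use that $\Ext_H(k,H)\ne0$, by Lemma~\ref{depth}.

In case (a), $y$ is a central nonzerodivisor. So there is an isomorphism
\[
\Ext_H(k,H)\cong\Ext_{H/(y)}(k,H/(y)),
\]
up to a shift in bidegree. The Hopf algebra $H/(y)$ is locally finite by Proposition~\ref{firstbar}, so it is finite by Lemma~\ref{locfin}.

In case (b), $H$ is cocommutative, so $C$ is the Hopf kernel of $H\to k[\nu]$. By Theorem~\ref{borelnil}(1), $\Prim(C)$ is finite. In particular the primitives of $C$ are nilpotent, and Lemma~\ref{primitives} shows that $C$ is locally finite. If $C$ were not finite, Lemma~\ref{locfin} would give
\[
\RHom_H(k[\nu],H)\simeq\RHom_C(k,H)=0.
\]
Since $k$ is the cone of multiplication by $\nu$ on $k[\nu]$, this would imply $\Ext_H(k,H)=0$. So $C$ is finite.

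In every case, Proposition~\ref{recognition} now shows that $\rho$ is an equivalence. This holds for each residue field $k$ of $\pi_0A$. Consider the map $A\to\prod k$ to the product of these finitely many fields. After tensoring with $\overline{\F}_p$, it splits into factors indexed by the homomorphisms $\pi_0A\to\overline{\F}_p$, and each factor is a base change of one of the maps $\rho$. So it is a homology equivalence between connective $p$-complete spectra, and hence an equivalence.
\end{proof}

\begin{rmk}
The conclusion is sharp. The field $\F_p$ is a compact $\Es{2}$-ring by the Hopkins--Mahowald theorem. The same then holds for its finite \'etale extensions, because extending an $\Es{2}$-map along an \'etale map is a problem on $\pi_0$; see \cite[Section 7.5]{HA}.
\end{rmk}

\subsection{Thom spectra and versal algebras}

\begin{cor}\label{thomcor}
Let $1\le n<\infty$, let $Y$ be an $n$-connected finite complex, and let $f\colon\Omega^nY\to BGL_1S^0_p$ be an $n$-fold loop map. If $Mf$ is a nonzero fp spectrum, then $n=2$, $Y$ is $p$-adically equivalent to $S^3$, and $Mf\simeq H\F_p$.
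\end{cor}

\begin{proof}
As in Lemma~\ref{thomcase}, we have $\F_p\otimes Mf\simeq\F_p\otimes\Sigma^\infty_+\Omega^nY$. The right-hand side is a colimit-preserving functor from pointed $n$-connected spaces to $\Es{n}$-algebras, and it sends spheres to free algebras on one generator. So $Mf$ is finitely presented. Theorem~\ref{main} gives $n=2$, and $Mf\simeq\F_p$ because $H_0Mf=\F_p$. Finally, $H_*Y\cong\pi_*\B^2K\cong H_*S^3$.
\end{proof}

\begin{cor}
Let $1\le n\le\infty$ and $m\ge0$, and let $\chi\in\pi_mS^0_p$ be a nonunit. The versal $\Es{n}$-algebra of characteristic $\chi$ is an fp spectrum if and only if $n=2$, $m=0$, and $\chi$ is a unit multiple of $p$.
\end{cor}

\begin{proof}
This algebra is nonzero and has one cell. By \cite[Theorem 4.10]{AB}, it is the Thom spectrum of an $n$-fold loop map on $\Omega^n\Sigma^nS^{m+1}$. If it is an fp spectrum, Theorem~\ref{main} shows that $n=2$ and that its $\pi_0$ is $\F_p$. This determines $\chi$ up to a unit. The converse is the Hopkins--Mahowald theorem.
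\end{proof}

\subsection{Rings with infinitely many cells}

\begin{cor}
None of the following $p$-complete rings is finitely presented as an $\Es{n}$-ring, for any $1\le n\le\infty$:
\begin{enumerate}
\item $H\Z$ and $BP\langle h\rangle$ for $h\ge0$, and at $p=2$ the spectra $ku$, $ko$ and $tmf$, with any $\Es{n}$-structure they admit;
\item $ku$, $ko$, $tmf$, $j$, the truncations $\tau_{\le m}S^0$, and $H\Z/p^r$ for $r\ge2$, with the structure underlying any $\Es{\infty}$-structure.
\end{enumerate}
\end{cor}

\begin{proof}
All of these are fp spectra; see~\cite{MR}. Those in (1) have cyclic cohomology.
\end{proof}

Serre~\cite{Ser} proved that a simply connected finite complex with nonzero reduced mod $2$ homology has infinitely many nonzero homotopy groups. The following is an analogue for ring spectra, in which the Hopkins--Mahowald theorem supplies the only exception.

\begin{cor}
Let $A$ be a nonzero connective $p$-complete $\Es{\infty}$-ring whose homotopy groups are finitely generated over $\Z_p$. Suppose that $A$ is finitely presented as an $\Es{n}$-ring for some $1\le n\le\infty$. Then either $A$ has infinitely many nonzero homotopy groups, or $n=2$ and $A$ is a finite product of finite fields.
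\end{cor}

\begin{proof}
If $A$ has finitely many nonzero homotopy groups, then it is a finite extension of shifts of $H\Z_p$ and $H\F_p$. So it is an fp spectrum, and Theorem~\ref{main} applies.
\end{proof}

\begin{rmk}\label{open}
The proof of Theorem~\ref{main} covers more than its statement. For $n\ge3$ it applies whenever $H_*A$ is of Borel type. For $n=2$ it applies whenever $H$ has bounded Betti numbers at every residue field. We have not proved the theorem for arbitrary $\Es{n}$-rings with $2\le n<\infty$. The missing ingredient is a substitute for Theorem~\ref{commnil}, whose proof uses Dyer--Lashof operations of unbounded excess.
\end{rmk}

\begin{thebibliography}{BMMS86}

\bibitem[AM74]{AM} J.~F. Adams and H.~R. Margolis, \emph{Sub-Hopf-algebras of the Steenrod algebra}, Proc. Cambridge Philos. Soc. 76 (1974), 45--52.

\bibitem[AHL09]{AHL} V.~Angeltveit, M.~A. Hill and T.~Lawson, \emph{The spectra $ko$ and $ku$ are not Thom spectra: an approach using THH}, Geom. Topol. Monogr. 16 (2009), 1--8.

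\bibitem[AB19]{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019), 56--78.

\bibitem[Bar26]{Bar} C.~Barlasov, \emph{On topological Andr\'e--Quillen homology of Eilenberg--MacLane spectra}, arXiv:2603.18932.

\bibitem[BHL+18]{BHL} I.~Bobkova, E.~H\"oning, A.~Lindenstrauss, K.~Poirier, B.~Richter and I.~Zakharevich, \emph{Splittings and calculational techniques for higher THH}, arXiv:1808.05440.

\bibitem[BMMS86]{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[Cla65]{Cla} A.~Clark, \emph{Homotopy commutativity and the Moore spectral sequence}, Pacific J. Math. 15 (1965), 65--74.

\bibitem[CLM76]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

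\bibitem[Dev24]{Dev} S.~K. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable homotopy theory}, Algebr. Geom. Topol. 24 (2024), 49--108.

\bibitem[DLR15]{DLR} B.~I. Dundas, A.~Lindenstrauss and B.~Richter, \emph{On higher topological Hochschild homology of rings of integers}, arXiv:1502.02504.

\bibitem[FHLT89]{FHLT} Y.~F\'elix, S.~Halperin, J.-M. Lemaire and J.-C. Thomas, \emph{Mod $p$ loop space homology}, Invent. Math. 95 (1989), 247--262.

\bibitem[Fra13]{Fra} J.~Francis, \emph{The tangent complex and Hochschild cohomology of $\mathcal{E}_n$-rings}, Compos. Math. 149 (2013), 430--480.

\bibitem[GL20]{GL} S.~Glasman and T.~Lawson, \emph{Stable power operations}, arXiv:2002.02035.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mah79]{Mah} M.~Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. 46 (1979), 549--559.

\bibitem[MR99]{MR} M.~Mahowald and C.~Rezk, \emph{Brown--Comenetz duality and the Adams spectral sequence}, Amer. J. Math. 121 (1999), 1153--1177.

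\bibitem[Mar83]{Mar} H.~R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[MNN15]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence conjecture of J.~P. May}, J. Topol. 8 (2015), 917--932.

\bibitem[MM65]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Rud98]{Rud} Yu.~B. Rudyak, \emph{The spectra $k$ and $kO$ are not Thom spectra}, Proc. Sympos. Pure Math. 63 (1998), 475--483.

\bibitem[Ser53]{Ser} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\end{thebibliography}

\end{document}
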